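# A spanning-tree proof of Au's theorem on Wigner matrices with permuted entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au determined the limiting traffic distribution of a family of matrices obtained by permuting the entries of one Wigner matrix. We give a short, self-contained proof of his theorem, including its converse statements and endpoint cases. The main step is the vanishing of all graphs other than double trees. We obtain it from the pigeonhole principle and a union bound on one fixed spanning tree. For pseudovariance $\beta>-1$, the proof also gives a necessary and sufficient condition for convergence to a given semicircular traffic family.

## 1. Introduction

**Previous results.** Male [4] showed that independent Wigner matrices converge to traffic independent semicircular traffics. Schenker and Schulz-Baldes [6] proved the semicircle law for a class of matrices with repeated or correlated entries. Popa [5] gave sufficient conditions for entry permutations of one GUE matrix to be asymptotically free. The last two papers treat ordinary moments, by separating crossing from noncrossing pairings of the edges of a cycle.

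Au [1, Theorem 1.3] treated symmetric entry permutations of general Wigner matrices, for all test graphs. His theorem has three parts: sufficient conditions for convergence to a semicircular traffic family, weaker necessary conditions, and a criterion for asymptotic traffic independence. I know of no proof other than his. All references to [1] are to the arXiv version.

The difficulty lies in his Lemma 2.1, which says that only double trees contribute. Its proof explores the graph by a procedure that jumps between edges carrying the same variable, and bounds the running time. It then analyzes the extremal case by induction along paths, repeatedly pinches matched edges together, and shows that the resulting quotient must be a double tree. The "off the grid" hypothesis enters only at the end, to rule out pinching.

**What is new.** We use that hypothesis first. Label the vertices at random, in order along a fixed spanning tree. By the hypothesis, a first repeated variable has probability $o(1/N)$. Each further repeat has conditional probability $O(1/N)$. The pigeonhole principle forces enough repeats to beat the normalization. This is Lemma 1 below. It needs no enumeration of pairings, no analysis of extremal configurations and no quotient graphs.

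We also replace Au's uniform condition on rows by an averaged one, which is necessary as well. This closes the gap between his sufficient and necessary conditions for $\beta>-1$. It also lets one computation cover the cases $|\beta|<1$, $\beta=\pm1$ and traffic independence.

**Borrowed ideas.** Counting one free index per new variable is classical and is used in [5, 6]. The leaf removal and the small test graphs in Section 4 are those of [1]. The graph we use for the variance of the row means appears, for a special case, in [1, Remark 2.9]. Averaged row conditions are known for the semicircle law with a variance profile [3]; see also [2]. No result of these papers is used in the proofs.

## 2. Statement

### The matrices

Dependence on $N$ is mostly suppressed. Let $X$ be an $N\times N$ Hermitian random matrix whose entries on and above the diagonal are independent. Fix $\beta\in[-1,1]$ and assume
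$$
\mathbb E X(j,k)=0,\qquad \mathbb E|X(j,k)|^2=1,\qquad \mathbb E X(j,k)^2=\beta\qquad (j\ne k).
$$
Assume also that $\sup_{N,j,k}\mathbb E|X(j,k)|^\ell<\infty$ for every $\ell$. The entries need not be identically distributed, and the diagonal need not be centered.

Let $(\sigma_i)_{i\in I}$ be permutations of $[N]^2$ that are *symmetric*, meaning that they commute with $(j,k)\mapsto(k,j)$. Such a permutation preserves the diagonal and acts bijectively on unordered pairs. Put
$$
X_i(j,k)=X(\sigma_i(j,k)),\qquad M_i=N^{-1/2}X_i .
$$

### Traffic distributions

A *test graph* $T=(V,E,\gamma)$ is a finite connected directed multigraph, with loops allowed, whose edges have colors $\gamma:E\to I$. Define
$$
\tau_N^0[T]=N^{-1-|E|/2}\sum_{\phi:V\hookrightarrow[N]}w(\phi),
\qquad
w(\phi)=\mathbb E\prod_{e\in E}X_{\gamma(e)}\big(\phi(\operatorname{tar}e),\phi(\operatorname{src}e)\big),
$$
where the sum is over injective maps. The family $(M_i)$ *converges in traffic distribution* if $\tau_N^0[T]$ has a limit $\tau^0[T]$ for every $T$.

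Two edges are *parallel* if they have the same set of endpoints. A *double tree* is a tree, possibly a single vertex, in which every edge has been replaced by two parallel edges, called *twins*. Let $K$ and $J$ be real symmetric $I\times I$ matrices, with $K$ positive semidefinite. Give a twin pair with colors $i,i'$ the weight $K(i,i')$ if its edges have opposite directions, and $J(i,i')$ otherwise. The *semicircular traffic family* with covariance $K$ and pseudocovariance $J$ is defined by $\tau^0=s_{K,J}$, where
$$
s_{K,J}[T]=
\begin{cases}
\text{the product of the weights of the twin pairs}, & T\text{ a double tree},\\
0, & \text{otherwise}.
\end{cases}
$$

A *colored component* of $T$ is a connected component of the subgraph formed by the edges of one color. Let $B(T)$ be the bipartite graph joining each vertex of $T$ to the colored components that contain it. The $M_i$ are *asymptotically traffic independent* if they converge in traffic distribution and, for all $T$,
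$$
\tau^0[T]=\mathbf 1\{B(T)\text{ is a tree}\}\prod_{C\text{ colored component}}\tau^0[C].
\tag{1}
$$

### Conditions on the permutations

Fix $i,i'\in I$ and let $\rho=\sigma_{i'}^{-1}\circ\sigma_i$. The following quantities all depend on $(i,i')$. The proportions of fixed and transposed positions in row $j$ are
$$
a_N(j)=\tfrac1N\#\{k:\rho(j,k)=(j,k)\},\qquad
b_N(j)=\tfrac1N\#\{k:\rho(j,k)=(k,j)\}.
$$
Write $\bar a_N,\bar b_N$ for their averages over $j$. Put
$$
\Gamma=\#\{(j,k,l)\text{ distinct}:\rho(j,k)=(l,k)\},\qquad
\chi=\#\{(j,k,l)\text{ distinct}:\rho(j,k)=(k,l)\}.
$$

Let $\operatorname{Grid}(\rho)$ be the set of $(j,k)$ such that $\rho(j,k)$ shares an index with $(j,k)$ but is neither $(j,k)$ nor $(k,j)$. Such a position is off the diagonal and shares exactly one index with its image. There are $\Gamma+\chi$ positions for which this index is $k$, and the others are their transposes. Hence
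$$
2(\Gamma+\chi)=\#\operatorname{Grid}(\rho)\le N^2.
\tag{2}
$$

We use two conditions, each required for all $i,i'\in I$. The first is Au's condition that $\rho$ *stays off the grid*:
$$
\#\operatorname{Grid}(\rho)=o(N^2).
\tag{G}
$$
The second is the averaged row condition:
$$
\frac1N\sum_j\big|a_N(j)+\beta b_N(j)-K(i,i')\big|\to0,\qquad
\frac1N\sum_j\big|\beta a_N(j)+b_N(j)-J(i,i')\big|\to0.
\tag{R}
$$

**Theorem.** *Let $\beta\in[-1,1]$, and let $K,J$ be real $I\times I$ matrices.*

**(a)** *If (G) and (R) hold, then $(M_i)$ converges to the semicircular traffic family with covariance $K$ and pseudocovariance $J$.*

**(b)** *Conversely, this convergence implies (R), and it implies $\Gamma+\beta\chi=o(N^2)$ for all $i,i'$. If $\beta>-1$, it also implies (G).*

**(c)** *For $\beta>-1$, the $M_i$ are asymptotically traffic independent if and only if (G) holds and $\bar a_N+\bar b_N\to0$ for all $i\ne i'$.*

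### Why this contains Au's theorem

In [1, Theorem 1.3], $K(i,i')=a+\beta b$ and $J(i,i')=\beta a+b$, for constants $a=a_{i,i'}$ and $b=b_{i,i'}$.

- **Sufficiency.** For $|\beta|<1$, Au assumes (G), and that $a_N(j)\to a$ and $b_N(j)\to b$ uniformly in $j$. This gives (R). For $\beta=\pm1$, he assumes (G), and that $a_N(j)+\beta b_N(j)\to a+\beta b$ uniformly in $j$. This gives the first half of (R), and multiplying by $\beta$ gives the second. So (a) applies.
- **Necessity.** By (b), $\bar a_N+\beta\bar b_N\to a+\beta b$ and $\beta\bar a_N+\bar b_N\to\beta a+b$. The first limit is his condition (IV). For $|\beta|<1$, the two limits give $\bar a_N\to a$ and $\bar b_N\to b$, which are his (I) and (II). His (III) is (G). His substitute for (III) at $\beta=-1$ is $\Gamma-\chi=o(N^2)$.
- **Independence.** His final assertion is (c).

Au's statement prints the condition at $\beta=-1$ with triples in $[N]^3$. Distinct triples are meant, as in the proof of his Lemma 2.4. Otherwise the condition would already fail for $\rho=\mathrm{id}$.

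## 3. Only double trees contribute

Fix a test graph $T$ with $n+1$ vertices, and put $d=n-|E|/2$. Implicit constants may depend on $T$ and on the moment bounds. By Hölder's inequality, $w(\phi)=O(1)$ uniformly in $\phi$.

Choose the injection $\phi:V\to[N]$ uniformly at random. Write $\Pr$ and $\langle\cdot\rangle$ for probability and expectation over this choice. Then
$$
\tau_N^0[T]=\big(1+O(1/N)\big)\,N^{d}\,\langle w\rangle .
\tag{3}
$$

The *address* of an edge $e$ with endpoints $u,v$ is the unordered pair $\sigma_{\gamma(e)}(\{\phi(u),\phi(v)\})$. It specifies, up to conjugation, the entry of $X$ that $e$ carries. Loops have diagonal addresses, and other edges have off-diagonal addresses. Entries at different addresses are independent, and off-diagonal entries are centered. Therefore:
$$
\text{if }w(\phi)\ne0,\text{ every non-loop edge shares its address with another non-loop edge.}
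\tag{4}
$$

Say that two non-parallel, non-loop edges $e,f$ *collide* if they have the same address. Then
$$
\Pr(e,f\text{ collide})=O(1/N)\ \text{ always},\qquad
\Pr(e,f\text{ collide})=o(1/N)\ \text{ under (G)}.
\tag{5}
$$
Indeed, suppose first that $e$ and $f$ have no common vertex. Given the labels on $e$, at most two labelings of $f$ cause a collision, so the probability is $O(N^{-2})$. Otherwise $e$ and $f$ have labels $\{j,k\}$ and $\{k,l\}$, for a uniform triple of distinct indices. Taking $(i,i')=(\gamma(e),\gamma(f))$, exactly $\Gamma+\chi$ of the $N(N-1)(N-2)$ triples cause a collision. Now (2) gives (5).

**Lemma 1.** *Assume (G). If $T$ is not a double tree, then $\tau_N^0[T]\to0$.*

*Proof.* Order the vertices as $v_0,\dots,v_n$ so that each $v_t$ with $t\ge1$ is joined to an earlier vertex by an edge $e_t$. The edges $e_1,\dots,e_n$ form a spanning tree. By (3), it suffices to show that $\Pr(w\ne0)=o(N^{-d})$. This is trivial if $d<0$.

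Suppose $d=0$, so that $|E|=2n$. If $w(\phi)\ne0$ and there is no collision, then by (4) every $e_t$ has a parallel edge. These $n$ pairs exhaust $E$, so $T$ is a double tree, contrary to assumption. Thus $w\ne0$ forces a collision, which has probability $o(1)$ by (5).

Suppose $d>0$. Let $R_t$ be the event that $e_t$ repeats the address of one of $e_1,\dots,e_{t-1}$. It depends only on $\phi(v_0),\dots,\phi(v_t)$, and
$$
\Pr(R_t)=o(1/N),\qquad
\Pr\big(R_t\mid \phi(v_0),\dots,\phi(v_{t-1})\big)\le\frac{t-1}{N-t}.
$$
The first estimate follows from (5). The second holds because the $N-t$ possible values of $\phi(v_t)$ give different addresses to $e_t$.

Let $m=\lceil d\rceil\ge1$, and fix $t_1<\dots<t_m$. Apply the first estimate at $t_1$ and the second at each later index to get
$$
\Pr(R_{t_1}\cap\dots\cap R_{t_m})=o(N^{-m}).
$$
If $w\ne0$, then by (4) the $n$ tree edges have at most $|E|/2=n-d$ different addresses. So at least $m$ of the events $R_t$ occur. A union bound over $t_1,\dots,t_m$ gives $\Pr(w\ne0)=o(N^{-m})$, which suffices since $m\ge d$. ∎

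## 4. Proof of the theorem

The assumptions on the entries give, for $j\ne k$ and $l\ne m$,
$$
\mathbb E\big[X_i(j,k)X_{i'}(l,m)\big]=\mathbf 1\{\rho(j,k)=(m,l)\}+\beta\,\mathbf 1\{\rho(j,k)=(l,m)\}.
\tag{6}
$$
For a twin pair $p$ with colors $i,i'$, define a function on $[N]^2$ by
$$
c_p(j,k)=
\begin{cases}
\mathbf 1\{\rho(j,k)=(j,k)\}+\beta\,\mathbf 1\{\rho(j,k)=(k,j)\}, & \text{opposite directions},\\
\beta\,\mathbf 1\{\rho(j,k)=(j,k)\}+\mathbf 1\{\rho(j,k)=(k,j)\}, & \text{same direction}.
\end{cases}
$$
It is symmetric in $j,k$, and $|c_p|\le2$. By (6), it is the expected product of the two entries on $p$ when the endpoints of $p$ have labels $j\ne k$.

Let $r_p(j)=\frac1N\sum_k c_p(j,k)$, and let $\kappa_p$ be the weight of $p$, namely $K(i,i')$ or $J(i,i')$. Condition (R) says exactly that, for every kind of twin pair,
$$
\frac1N\sum_j|r_p(j)-\kappa_p|\to0.
\tag{7}
$$

**Lemma 2.** *For arbitrary symmetric permutations and every double tree $T$,*
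$$
\tau_N^0[T]=N^{-|V|}\sum_{\psi:V\to[N]}\ \prod_{p}c_p\big(\psi(u_p),\psi(v_p)\big)+O(1/N),
\tag{8}
$$
*where $p$ runs over the twin pairs and $u_p,v_p$ are the endpoints of $p$.*

*Proof.* Here $d=0$ in (3). If there is no collision, different twin pairs use disjoint sets of addresses. By independence, $w(\phi)$ is then the product in (8) at $\psi=\phi$. Collisions have probability $O(1/N)$ by (5), and non-injective maps form a fraction $O(1/N)$ of all maps. All terms are bounded, so (8) follows. ∎

### Proof of (a)

By Lemma 1, we need only consider a double tree $T$. Let $v$ be a leaf, attached to $u$ by the twin pair $p$. In (8), averaging over $\psi(v)$ turns the factor $c_p$ into $r_p(\psi(u))$. The other factors are bounded, so by (7) we may replace $r_p(\psi(u))$ by $\kappa_p$ at a cost of $o(1)$. What remains is $\kappa_p$ times the same average for $T-v$. Repeating until one vertex remains gives $\tau_N^0[T]\to\prod_p\kappa_p$.

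It remains to check that $K$ and $J$ are admissible. They are symmetric because inverting $\rho$ does not change $a_N$ or $b_N$. By (6) and (R), $K(i,i')=\lim\frac1N\mathbb E\operatorname{Tr}(M_iM_{i'})$. So $K$ is a limit of Gram matrices and is positive semidefinite. ∎

### Proof of (b)

Apply Lemma 2 to a single twin pair $p$, and then to two copies of $p$ glued at one vertex. The assumed convergence gives
$$
\frac1N\sum_j r_p(j)\to\kappa_p,\qquad \frac1N\sum_j r_p(j)^2\to\kappa_p^2 .
$$
Hence $\frac1N\sum_j(r_p(j)-\kappa_p)^2\to0$. The Cauchy–Schwarz inequality gives (7), which is (R).

Next, take the directed path with two edges of colors $i,i'$, and the same path with its second edge reversed. Their summands are $\mathbb E[X_i(j,k)X_{i'}(k,l)]$ and $\mathbb E[X_i(j,k)X_{i'}(l,k)]$, with $j,k,l$ distinct. By (6), their values under $\tau_N^0$ are
$$
\frac{\Gamma+\beta\chi}{N^2}\qquad\text{and}\qquad\frac{\beta\Gamma+\chi}{N^2}.
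$$
Neither path is a double tree, so both values tend to zero. Adding them gives $(1+\beta)(\Gamma+\chi)=o(N^2)$. For $\beta>-1$ this is (G), by (2). ∎

### Proof of (c)

For $i=i'$ we have $\rho=\mathrm{id}$, so $a_N=1$, $b_N=1/N$ and $\operatorname{Grid}(\rho)=\emptyset$. By (a), each $M_i$ alone converges to a semicircular traffic with covariance $1$ and pseudocovariance $\beta$. This determines the right side of (1). We check that it equals $s_{\mathrm{Id},\beta\mathrm{Id}}[T]$.

Both quantities vanish unless every colored component is a double tree. Suppose that there are $c$ colored components, all double trees. Then $B(T)$ is connected, with $|V|+c$ vertices and $\sum_C|V(C)|=|E|/2+c$ edges. So it is a tree exactly when $|E|=2(|V|-1)$. Since every edge of $T$ has a parallel edge, this holds exactly when $T$ is a double tree. In that case both quantities are the product of the same twin weights, and otherwise both are zero.

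Asymptotic traffic independence is therefore the same as convergence to $s_{\mathrm{Id},\beta\mathrm{Id}}$. By (a) and (b), this is equivalent to (G) together with (R) for $i\ne i'$, where $K(i,i')=J(i,i')=0$. Since $a_N,b_N\ge0$, the sum of the two averages in (R) then lies between
$$
(1+\beta)(\bar a_N+\bar b_N)\qquad\text{and}\qquad 2(\bar a_N+\bar b_N).
$$
As $\beta>-1$, it tends to zero if and only if $\bar a_N+\bar b_N\to0$. ∎
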